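\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\res}{\operatorname{res}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\pv}{\operatorname{p.v.}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{The number of unstable modes of an inviscid parallel flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 76E05; Secondary 34L15, 47B50.}
\keywords{Rayleigh equation, inflection point, unstable eigenvalue,
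negative squares, Pontryagin space, trace formula}

\begin{abstract}
We determine for which velocity profiles $U$ the inflection points
control the number of unstable eigenvalues of the Rayleigh equation. If
the sign of $U''$ is a function of $U$, this number is at most the number
of local maxima of $|U'|$, and in the regular case it equals the number
of negative squares of Barston's quadratic form. Monotonicity is not
assumed. Every other profile can be given arbitrarily many unstable
eigenvalues without changing the signs of $U'$ and $U''$. In particular, a
single inflection point can support any number of them. For all
profiles, the imaginary parts of any $N$ unstable eigenvalues add up to
at most $(\frac{1}{2\pi}\log N+10)\Var U$, and the coefficient
$\frac1{2\pi}$ is sharp.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with counting the eigenvalues $c$ in the open
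upper half plane $\CC_+$ of the {\it Rayleigh problem}
\begin{equation}\label{eq:R}
(U-c)(\varphi''-k^2\varphi)-U''\varphi=0,\qquad \varphi(0)=\varphi(L)=0 .
\end{equation}
Here the real function $U$ on $[0,L]$ is the velocity profile of a parallel
flow of an ideal fluid in a channel, and $k>0$ is the wavenumber. An
eigenvalue $c\in\CC_+$ is called {\it unstable}; the corresponding mode
grows like $\exp(kt\Im c)$. We write $Z_k(U)$ for the number of
unstable eigenvalues, counting multiplicities, and list them as
$c_1,c_2,\dots$ in order of nonincreasing imaginary part. If the list is
finite, it is continued by zeros.

Further notation: $\Var U$ is the total variation of $U$ on $[0,L]$,
$x_+=\max(x,0)$, and integrals without limits are taken over $[0,L]$
with respect to $y$. The symbol $G$ denotes the inverse of
$-d^2/dy^2+k^2$ with Dirichlet boundary conditions, and
\begin{equation}\label{eq:T}
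T\Psi=U\Psi+G(U''\Psi).
\end{equation}
For nonreal $c$, problem \eqref{eq:R} is the equation $T\Psi=c\Psi$ for
$\Psi=\varphi/(U-c)$.

Rayleigh \cite{Ray} showed that $Z_k(U)=0$ if $U$ has no inflection
point, and Fj\o rtoft \cite{Fj} refined this criterion. The counting
problem was taken up by Howard \cite{How64}. He bounded $Z_k(U)$ by the
number of inflection points when $U''/(U-s)$ is regular and of one sign
for some constant $s$. For this class see also \cite{Lin03} and the index
formula in \cite{LYZ}. For monotone profiles the count is well understood;
see \cite{RS}, \cite{Fad}, \cite{BM}, \cite{HMH}. In particular, Hirota,
Morrison and Hattori \cite{HMH} bound $Z_k(U)$ by the number of local
maxima of $|U'|$ for monotone analytic profiles with nondegenerate
inflection points. They also show that Barston's sufficient condition for
stability \cite{Bar} is then necessary. Monotonicity is singled out in
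\cite{HMH} and \cite{DHD} as the essential restriction in these results. To our
knowledge it has remained open whether the number of inflection points
bounds $Z_k(U)$ for general profiles.

The answer is formulated in terms of the following conditions:
\begin{enumerate}
\item[(A1)] $U\in C^2[0,L]$, and $U''$ has finitely many zeros.
\item[(A2)] $p(U)U''\ge0$ on $[0,L]$ for some real polynomial
$p\not\equiv0$.
\item[(A3)] $U\in C^2[0,L]$ is not constant and $U''=Kp(U)$, where $K$ is
continuous and strictly positive on $[0,L]$ and $p\not\equiv0$ is a real
polynomial whose zeros are real and simple.
\end{enumerate}
A profile that meets (A1) and (A2) will be called {\it coherent}.
Coherence fails exactly when a whole interval of velocities is attained
both on a convex and on a concave part of the profile
(Lemma~\ref{lem:coh}). Neutral modes and instability for a closely related
class were studied by Lin \cite{Lin05}. Condition (A3) is the regular case
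of coherence. It covers the profiles of \cite{HMH}, and also oscillating
profiles with several inflection values, such as the large
solutions of $U''=U-U^3$.

Under (A1), let $\nu(U)$ be the number of points of $(0,L)$ at which
$|U'|$ has a local maximum. These are inflection points; we call them
{\it Fj\o rtoft points}.

\begin{thm}\label{thm:A}
Let (A1) be in force and let $k>0$. Then:
\begin{enumerate}
\item[\rm(I)] If $U$ is coherent, then $Z_k(U)\le\nu(U)$. For every
$k>0$ and every value of $\nu(U)$ there are profiles with equality.
\item[\rm(II)] If $U$ is not coherent, then for every $N$ and every
$\varepsilon>0$ there is a real $h\in C_c^\infty(0,L)$ that vanishes near
the zeros of $U'$ and $U''$, such that $\|h\|_{C^1}<\varepsilon$ and
$\widetilde U=U+h$ satisfies
\[
\sgn\widetilde U'=\sgn U',\qquad \sgn\widetilde U''=\sgn U'',\qquad
Z_k(\widetilde U)\ge N .
\]
\end{enumerate}
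\end{thm}
\begin{proof}
See subsections \ref{ss:AI} and \ref{ss:AII}, and Example \ref{ex:stair}
for the case of equality.
\end{proof}

\begin{corollary}\label{cor:one}
For every $k>0$ and every $N$ there is a polynomial profile $U$ such that
$U''$ has exactly one zero in $[0,L]$, this zero is simple, and
$Z_k(U)\ge N$.
\end{corollary}

In the regular case the number of unstable eigenvalues can be
identified exactly. The next theorem removes the hypothesis of
monotonicity from the stability criterion of \cite{HMH}.

\begin{thm}\label{thm:B}
Let (A3) be in force and let $k>0$. Then $Z_k(U)$ is equal to the number
of negative squares of the Hermitian form
\begin{equation}\label{eq:Q}
Q(\Psi,\Xi)=\int U''\,(p(T)\Psi)\,\overline\Xi,\qquad \Psi,\Xi\in L^2(0,L).
\end{equation}
In particular, $Z_k(U)=0$ if and only if $Q$ is nonnegative.
\end{thm}
\begin{proof}
See subsection \ref{ss:B}.
\end{proof}

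Since no bound by inflection points holds in general, it is natural to count
the modes whose growth rate exceeds a given level. Howard's semicircle
theorem \cite{How61} gives $\Im c_1\le\frac12(\max U-\min U)$. The last
theorem is the corresponding statement for the higher modes.

\begin{thm}\label{thm:C}
Let $N\ge1$. Then:
\begin{enumerate}
\item[\rm(I)] For every $U\in C^1[0,L]$ and every $k>0$,
\[
\sum_{j=1}^N\Im c_j\le\Big(\frac{\log N}{2\pi}+10\Big)\Var U .
\]
\item[\rm(II)] For every $k>0$ there is a strictly increasing
$U\in C^\infty[0,L]$ with
\[
\sum_{j=1}^N\Im c_j\ge\Big(\frac{\log N}{2\pi}-3\Big)\Var U .
\]
\item[\rm(III)] The supremum of $\Im c_N/\Var U$ over all nonconstant
$U\in C^1[0,L]$ and all $k>0$ is $(1+o(1))\dfrac{\log N}{2\pi N}$ as
$N\to\infty$.
\end{enumerate}
\end{thm}
\begin{proof}
See subsection \ref{ss:C}.
\end{proof}

The forms \eqref{eq:Q} and their use for proving stability are due to
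Barston \cite{Bar}. The mechanism behind Theorem~\ref{thm:A}\,(II) is the
classical resonance of two waves of opposite signature \cite{Cai}; see
\cite{HM} for related perturbation results in the Vlasov setting. The
passage from bounds on a determinant to bounds on sums of eigenvalues is
a standard device; see, e.g., \cite{DHK}.

Section \ref{s:pre} collects the facts that we need on the dispersion
function and on indefinite forms. Coherent profiles are treated in
Section~\ref{s:coh} and the remaining ones in Section~\ref{s:non}.
Section~\ref{s:gr}, which does not depend on Section~\ref{s:non}, deals
with growth rates.

\section{Preliminaries}\label{s:pre}

\subsection{The dispersion function}
Let $U$ be a real function of bounded variation on $[0,L]$. For
$c\notin[\inf U,\sup U]$ let $\psi(y,c)$, $\chi(y,c)$ solve
\begin{equation}\label{eq:sys}
\psi'=\frac{\chi}{(U-c)^2},\qquad \chi'=k^2(U-c)^2\psi,\qquad
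\psi(0)=0,\quad\chi(0)=1,
\end{equation}
and set
\[
F(c)=\psi(L,c),\qquad
\Delta(c)=\frac{k}{\sinh kL}\,(U(0)-c)(U(L)-c)F(c).
\]
If $U$ is Lipschitz and $U''$ is a measure, then $\varphi=(U-c)\psi$
satisfies $\varphi''-k^2\varphi=U''\psi$. Thus the unstable eigenvalues
are the zeros of $F$ in $\CC_+$. We take this as the definition for
every $U$ of bounded variation, and we count zeros according to their
order. By Lemma~\ref{lem:root}, for $U\in C^2$ the order is the algebraic
multiplicity of the eigenvalue of $T$.

Iteration of \eqref{eq:sys} gives
\begin{equation}\label{eq:ser}
F(c)=\sum_{n=0}^\infty k^{2n}\int_{0<y_0<\dots<y_{2n}<L}\
\prod_{i=0}^{2n}(U(y_i)-c)^{2(-1)^{i+1}}\,dy_0\cdots dy_{2n}.
\end{equation}
Hence $\Delta$ is holomorphic off $[\inf U,\sup U]$, including at
infinity, $\Delta(\infty)=1$, and
$\Delta(\bar c)=\overline{\Delta(c)}$. Moreover, if uniformly bounded
profiles $U_n$ tend to $U$ a.e., then $F_n\to F$ locally uniformly in
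$\CC_+$. By Hurwitz's theorem, an unstable eigenvalue of $U$ of
multiplicity $m$ is then the limit of $m$ unstable eigenvalues of $U_n$.
We refer to this fact as {\it persistence}.

Adding a constant to $U$ translates the eigenvalues by that constant.
We may therefore assume that $|U|\le V/2$, where $V=\Var U$.

\begin{lem}\label{lem:Delta}
Let $V=\Var U>0$ and $|U|\le V/2$. Then:
\begin{enumerate}
\item[(i)] $\log|\Delta(c)|\le\Var\log|U-c|$. If $c$ is real and
$|c|>V/2$, then also $\log\Delta(c)\ge-\Var\log|U-c|$.
\item[(ii)] For every $\eta\ge0$,
\[
\Big|\pv\int_{|x|>2V}\log|\Delta(x+i\eta)|\,dx\Big|\le8V .
\]
\item[(iii)] For every $\eta>0$,
\begin{equation}\label{eq:tr}
2\pi\sum_j(\Im c_j-\eta)_+=\pv\int_\RR\log|\Delta(x+i\eta)|\,dx .
\end{equation}
If $\Delta$ is rational, this is also true for $\eta=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Multiply the $n$th integrand in \eqref{eq:ser} by
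$(U(0)-c)(U(L)-c)$. The result is a product of factors
$\big((U(t')-c)/(U(t)-c)\big)^{\pm1}$, one for each interval $[t,t']$ of
the partition $0<y_0<\dots<y_{2n}<L$. Its modulus therefore lies between
the two numbers $\exp(\pm\Var\log|U-c|)$, and it is positive for real
$c$ with $|c|>V/2$. It remains to note that
$\sum k^{2n}L^{2n+1}/(2n+1)!=k^{-1}\sinh kL$.

(ii) If $F(c)=0$, then $\int(U-c)^2(|\psi'|^2+k^2|\psi|^2)=0$. This is
impossible for $|c|>V/2$, because the values of $(U-c)^2$ then lie in an
open half plane with $0$ on its boundary. (This is Howard's argument
\cite{How61}.) Thus
\[
\log\Delta(c)=\sum_{n\ge1}\tau_n(V/c)^n\quad\text{for }|c|>V/2,
\qquad\tau_n\in\RR .
\]
By (i), $\Re\log\Delta\le2$ for $|c|\ge V$, and so $|\tau_n|\le4$ by
Carath\'eodory's inequality. For $c=x+i\eta$ the real part of the first
term is odd in $x$. The sum of the other terms is at most $8V^2/x^2$ in
modulus when $|x|>2V$. This proves (ii).

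(iii) Apply the Poisson--Jensen formula for the half plane $\Im c>\eta$
at the point $i(\eta+Y)$, multiply by $Y$, and let $Y\to\infty$. Since
$\tau_1$ is real, $\log|\Delta(i(\eta+Y))|=O(Y^{-2})$. Each zero above
the line contributes $-2(\Im c_j-\eta)$, and the Poisson integral
contributes $\pi^{-1}$ times the right side of \eqref{eq:tr}. The same
argument applies with $\eta=0$ to a rational $\Delta$, whose poles are real.
\end{proof}

\subsection{Root subspaces}
Let $U\in C^2[0,L]$ and regard $T$ as an operator in $L^2(0,L)$. If
$\Phi=-G(U''\Psi)$, then
\begin{equation}\label{eq:Phi}
T\Psi=U\Psi-\Phi,\qquad \Phi''-k^2\Phi=U''\Psi,\qquad\Phi(0)=\Phi(L)=0 .
\end{equation}

\begin{lem}\label{lem:root}
The spectrum of $T$ in $\CC_+$ consists of the zeros of $F$. Let
$\Lambda$ be a finite set of these zeros, of total order $n$, and let
$\cE_\Lambda$ be the sum of the corresponding root subspaces. Then
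$\dim\cE_\Lambda=n$, and the elements of $\cE_\Lambda$ are $C^2$
functions that vanish at $0$ and $L$.
\end{lem}
\begin{proof}
For a function $g$ holomorphic near $\Lambda$, set
\[
\Psi_g(y)=\sum_{c\in\Lambda}\res_c\frac{g\,\psi(y,\cdot)}{F}.
\]
This is a $C^2$ function that vanishes at $0$ and $L$. The function
$\Phi=U\Psi_g-\Psi_{cg}$ also vanishes there, and it satisfies
$\Phi''-k^2\Phi=U''\Psi_g$. Hence $T\Psi_g=\Psi_{cg}$.

If $\Psi_g=0$, then $\Psi_{qg}=q(T)\Psi_g=0$ for every polynomial $q$.
Since $\psi'(0,c)=(U(0)-c)^{-2}$, differentiation at $y=0$ shows that
$g/F$ has no poles in $\Lambda$. The converse is clear. The functions
$\Psi_g$ therefore form an $n$-dimensional invariant subspace on which
$T$ has spectrum $\Lambda$.

Now let $f\in L^2$, and let $\Phi_0(\cdot,c)$ solve
$\Phi_0''-k^2\Phi_0=U''(\Phi_0+f)/(U-c)$ with zero Cauchy data at $y=0$.
If $c\in\CC_+$ and $F(c)\ne0$, the unique solution of $(T-c)\Psi=f$ is
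\[
\Psi=\frac{\Phi_0+f}{U-c}-\frac{\Phi_0(L,c)}{U(L)-c}\cdot
\frac{\psi(\cdot,c)}{F(c)} .
\]
The first term is holomorphic in $\CC_+$. Consequently the range of the
Riesz projection for $\Lambda$ consists of functions $\Psi_g$.
\end{proof}

\subsection{Indefinite forms}
The operator $T$ is symmetric with respect to the Hermitian form
\[
[\Psi,\Xi]=\int U''\Psi\overline\Xi .
\]
If a matrix $A$ has its spectrum in $\CC_+$, then $A$ and $A^*$ have no
common eigenvalue, and the equation $PA=A^*P$ has only the solution
$P=0$. Applied to the Gram matrix of a basis of $\cE_\Lambda$, this gives
\begin{equation}\label{eq:neutral}
[\Psi,\Xi]=0\quad\text{for all }\Psi,\Xi\in\cE_\Lambda .
\end{equation}

We shall use two standard facts on a Pontryagin space with $\kappa$
negative squares (see \cite{AI}). A subspace on which the inner product
vanishes has dimension at most $\kappa$. The second fact is:

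\begin{thm}[Pontryagin \cite{Pon}]\label{thm:Pon}
A bounded selfadjoint operator in a Pontryagin space with $\kappa$
negative squares has a $\kappa$-dimensional nonpositive invariant
subspace on which its spectrum lies in the closed upper half plane.
\end{thm}

We also need Jacobi's classical inequality in the following form.

\begin{lem}\label{lem:Jac}
Let $a\in C^2[0,L]$ be real, with $|a'|+|a''|>0$ at every zero of $a$. If
$\Phi\in C^1[0,L]$ vanishes at $0$, at $L$ and at the zeros of $a$, then
\[
\int\Big(|\Phi'|^2+\frac{a''}{a}|\Phi|^2\Big)\ge0 .
\]
\end{lem}
\begin{proof}
Away from the zeros of $a$ the integrand equals
$|\Phi'-a'\Phi/a|^2+(a'|\Phi|^2/a)'$. Near a zero $y_0$ we have
$a'/a=O(|y-y_0|^{-1})$ and $\Phi=O(|y-y_0|)$. So the integrand is bounded,
and the boundary terms vanish on each interval between consecutive zeros
or endpoints.
\end{proof}

\section{Coherent profiles}\label{s:coh}

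\subsection{Inequalities on the unstable subspace}
Under (A1), $U'$ has finitely many zeros, and so $U$ takes each value
finitely many times. Let $\Sigma$ be the finite set of values of $U$ at
$0$, at $L$, and at the zeros of $U'$ and $U''$.

\begin{lem}\label{lem:coh}
Let (A1) be in force. Then exactly one of the following holds:
\begin{enumerate}
\item[(i)] (A2) holds, with a polynomial $p$ whose zeros are real and
simple.
\item[(ii)] There are points $y_1$, $y_2$ with
$U(y_1)=U(y_2)\notin\Sigma$ and $U''(y_1)>0>U''(y_2)$.
\end{enumerate}
In case (ii) the profile is not coherent.
\end{lem}
\begin{proof}
Let $I$ be a component of $[\min U,\max U]\setminus\Sigma$. Then
$U^{-1}(I)$ consists of finitely many intervals. Each is mapped
diffeomorphically onto $I$, and on each of them $U''$ has a constant sign.
If these signs agree for every $I$, choose $p$ with simple zeros at
the points of $\Sigma$ where the common sign changes. Otherwise (ii)
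holds, and a polynomial $p$ with $p(U)U''\ge0$ must vanish on some $I$.
\end{proof}

For a single mode, the first two assertions of the next lemma are the
identities of Rayleigh and Fj\o rtoft. We need them, together with the third, for
arbitrary combinations of modes.

\begin{lem}\label{lem:three}
Let $U\in C^2[0,L]$ and $\Psi\in\cE_\Lambda$. Then:
\begin{enumerate}
\item[(i)] $\int U''|\Psi|^2=0$.
\item[(ii)] $\int UU''|\Psi|^2\le0$.
\item[(iii)] If $s\in\RR$, all zeros of $U-s$ are simple, and $\Psi$
vanishes at these zeros, then
\[
\int\frac{U''}{U-s}|\Psi|^2\ge0 .
\]
\end{enumerate}
\end{lem}
\begin{proof}
Assertion (i) is contained in \eqref{eq:neutral}. Assertion (ii) follows
from $[T\Psi,\Psi]=0$, because $G\ge0$.

For (iii), choose $\Xi\in\cE_\Lambda$ with $(T-s)\Xi=\Psi$, and set
$a=U-s$ and $\Phi=-G(U''\Xi)$. By \eqref{eq:Phi}, $\Phi=a\Xi-\Psi$, so
$\Phi$ vanishes at the zeros of $a$. Lemma~\ref{lem:Jac} and
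\eqref{eq:Phi} give
\[
\begin{split}
0&\le\int\Big(|\Phi'|^2+k^2|\Phi|^2+\frac{U''}{a}|\Phi|^2\Big)
=\int U''\Big(\frac\Phi a-\Xi\Big)\overline\Phi\\
&=-\int U''\,\frac\Psi a\,(a\overline\Xi-\overline\Psi)
=\int\frac{U''}{a}|\Psi|^2-[\Psi,\Xi].
\end{split}
\]
The last term is zero by \eqref{eq:neutral}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}\,(I)}\label{ss:AI}
Take $p$ as in Lemma~\ref{lem:coh}\,(i). Let $s_1,\dots,s_r$ be the zeros
of $p$ at which $p'<0$, and set
\[
p_1(u)=\prod_{j=1}^r(u-s_j),\qquad g(u)=-\frac{p(u)}{p_1(u)^2}.
\]
The sign of $p'$ alternates along the zeros of $p$. Hence
$\deg p\le2r+1$, and if $\deg p=2r+1$, then the leading coefficient of $p$
is positive. Therefore
\begin{equation}\label{eq:g}
g(u)=b_0-b_1u+\sum_{j=1}^r\frac{a_j}{u-s_j},\qquad b_0\in\RR,\quad
b_1\ge0,\quad a_j=-\frac{p'(s_j)}{p_1'(s_j)^2}>0 .
\end{equation}
By (A1) and (A2), $g(U)U''<0$ outside a finite set.

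Let $y_0$ be a zero of $U-s_j$. Since $p'(s_j)<0$, we have
$(U-s_j)U''\le0$ near $y_0$. Thus $|U-s_j|$ is positive and concave on
each side of $y_0$ that lies in $[0,L]$. It follows that $U'(y_0)\ne0$
and that $|U'|$ has a local maximum at $y_0$. So the zeros of $U-s_j$ are
simple, and those in $(0,L)$ are Fj\o rtoft points.

Suppose now that $\Psi\in\cE_\Lambda$ vanishes at all Fj\o rtoft points. It
also vanishes at $0$ and $L$, so Lemma~\ref{lem:three}\,(iii) applies with
each $s=s_j$. By \eqref{eq:g} and Lemma~\ref{lem:three},
\[
\int g(U)U''|\Psi|^2\ge0,
\]
and hence $\Psi=0$. Evaluation at the Fj\o rtoft points is therefore
injective on $\cE_\Lambda$, and $\dim\cE_\Lambda\le\nu(U)$. Since
$\Lambda$ is arbitrary, Lemma~\ref{lem:root} gives $Z_k(U)\le\nu(U)$.
\hfill$\square$

\subsection{Proof of Theorem \ref{thm:B}}\label{ss:B}
If $p(s)=0$, then $|U''|\le C|U-s|$. Since $U$ is not constant, the zeros
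of $U-s$ are then simple. If $p(s)\ne0$, then $U''\ne0$ at the zeros of
$U-s$. In particular, (A1) holds, and Lemma~\ref{lem:Jac} applies to
$a=U-s$ for every real $s$.

1) {\it The Pontryagin space.} Let $\cH$ be the $L^2$ space with weight
$\mu=p(U)U''=Kp(U)^2$. It contains $L^2(0,L)$ as a dense subspace.
Multiplication by $U''$ and by $p(U)$ are bounded maps from $\cH$ to
$L^2(0,L)$, and $G$ is compact from $L^2(0,L)$ to $C[0,L]$. Hence $T$ is
bounded in $\cH$. The identity
\[
T^{n+1}-U^{n+1}=U(T^n-U^n)+GU''T^n
\]
shows by induction that $p(T)-p(U)$ is compact from $\cH$ to $C[0,L]$.
Thus $Q$ extends to a bounded Hermitian form on $\cH$, equal to
$\langle(I+C)\Psi,\Xi\rangle_\cH$ with $C$ compact. Its number $\kappa$ of
negative squares is finite. By density, it is the same on $\cH$ and on
$L^2(0,L)$, and $T$ is $Q$-symmetric on $\cH$.

The kernel of $Q$ is the finite-dimensional space
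\[
\cN=\ker p(T)=\bigoplus_{p(s)=0}\ker(T-s).
\]
The quotient $\cH/\cN$ is a Pontryagin space with $\kappa$ negative
squares, and $T$ induces a bounded selfadjoint operator $\widehat T$ in
it. By \eqref{eq:neutral}, $Q$ vanishes on $\cE_\Lambda$. Since
$\cE_\Lambda\cap\cN=\{0\}$, we obtain $Z_k(U)\le\kappa$.

2) {\it If $s\in\RR$, $\Psi\in\cH$, $T\Psi=s\Psi$, and $\Psi$ is square
integrable near the zeros of $U-s$, then $\Psi=0$.} Indeed, the function
$\Phi=-G(U''\Psi)=(U-s)\Psi$ lies in $H^2(0,L)$. It vanishes at the zeros
of $U-s$, since otherwise $\Psi$ would not be square integrable there. By
\eqref{eq:Phi},
\[
\int\Big(|\Phi'|^2+k^2|\Phi|^2+\frac{U''}{U-s}|\Phi|^2\Big)=0 .
\]
Lemma~\ref{lem:Jac} now gives $\Phi=0$, and so $\Psi=0$.

3) {\it The operator $\widehat T$ has no real eigenvalues.} Let
$s\in\RR$ and $(T-s)\Psi\in\cN$. After adding an element of $\cN$ to
$\Psi$, we may assume that $\Psi_0=(T-s)\Psi$ lies in
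$\cN\cap\ker(T-s)$.

If $p(s)\ne0$, then $\Psi_0=0$. In this case $\mu>0$ at the zeros of
$U-s$, and step 2 gives $\Psi=0$. If $p(s)=0$, then $\mu$ is comparable
to $(U-s)^2$ near these zeros. Hence $\Psi_0=(U-s)\Psi+G(U''\Psi)$ is
square integrable there. Step 2 gives $\Psi_0=0$, so that $\Psi\in\cN$.

4) By Theorem~\ref{thm:Pon} and step 3, $\widehat T$ has a
$\kappa$-dimensional invariant subspace with spectrum in $\CC_+$. The
spectrum of $T|_\cN$ is real, so $T$ has such a subspace in $\cH$. By
\eqref{eq:T}, root vectors of $T$ for nonreal eigenvalues are continuous,
and thus belong to $L^2(0,L)$. Lemma~\ref{lem:root} yields
$Z_k(U)\ge\kappa$. \hfill$\square$

\section{Profiles that are not coherent}\label{s:non}

\subsection{Creation of an eigenvalue}

\begin{lem}\label{lem:create}
Let (A1) be in force, let $U$ not be coherent, and let $\varepsilon>0$.
Then there is a real $h\in C_c^\infty(0,L)$ that vanishes near the zeros
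of $U'$ and $U''$, with $\|h\|_{C^1}<\varepsilon$, such that:
\begin{enumerate}
\item[(i)] $\sgn(U+h)'=\sgn U'$ and $\sgn(U+h)''=\sgn U''$.
\item[(ii)] $U+h$ has an eigenvalue $c$ with $0<\Im c<\varepsilon$.
\end{enumerate}
\end{lem}
\begin{proof}
1) {\it Flattening.} Take $y_1,y_2$ as in Lemma~\ref{lem:coh}\,(ii), and
let $y_1,y_2,\dots,y_m$ be all the points where $U$ takes the value
$s_0=U(y_1)$. Choose short disjoint closed intervals $J_i\subset(0,L)$
with $y_i$ in the interior of $J_i$, on which $U'$ and $U''$ do not vanish.
Let $W$ be obtained from $U$ by replacing its graph over each $J_i$ by the
chord. The measure $W''$ is carried by the compact set
$E=[0,L]\setminus\bigcup\operatorname{int}J_i$. At both endpoints of $J_i$ it has
nonzero atoms with the sign of $U''(y_i)$.

The complement $\Omega$ of $W(E)$ in the Riemann sphere is connected and
contains an open interval $I_0\ni s_0$. For $c\in\Omega$ consider
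\[
H(c)=-\frac{d^2}{dy^2}+k^2+\frac{W''}{W-c}.
\]
Let $\varphi_0$ and $\varphi_L$ solve $H(c)\varphi=0$ with
$\varphi_0(0)=\varphi_L(L)=0$ and $\varphi_0'(0)=-\varphi_L'(L)=1$. These
solutions are holomorphic in $c\in\Omega$ and real for $c\in I_0$. At
$c=\infty$ they equal $k^{-1}\sinh ky$ and $k^{-1}\sinh k(L-y)$. In
particular, $D(c)=\varphi_0(L,c)$ does not vanish identically. Where
$D(c)\ne0$, the Dirichlet Green function of $H(c)$ is
\[
\Gamma(y,y';c)=\varphi_0(\min(y,y'),c)\,\varphi_L(\max(y,y'),c)/D(c).
\]

2) {\it Choice of the level.} For $s\in I_0$ let $z_i(s)$ be the point
of $J_i$ where $W=s$. It is a nonconstant affine function of $s$. On $J_i$,
\[
\varphi_0(y,c)=A(c)e^{ky}+B(c)e^{-ky},
\]
where $A$ and $B$ are holomorphic in $\Omega$ and nonzero at infinity.
If $\varphi_0(z_i(s),s)$ vanished identically on $I_0$, the entire
function $e^{2kz_i(c)}$ would coincide with $-B/A$ and would have a finite
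limit at infinity, which is false. The same argument applies to
$\varphi_L$. Hence we can fix $s\in I_0$ with $D(s)\ne0$ such that the
real numbers
\[
\Gamma_{ij}=\Gamma(z_i(s),z_j(s);s),\qquad i,j=1,2,
\]
satisfy $\Gamma_{12}=\Gamma_{21}\ne0$.

3) {\it Resonance.} For $i=1,2$ and $x_i\in\operatorname{int}J_i$, let $h_i$ be the
continuous function that vanishes off $J_i$, is affine on the two parts
into which $x_i$ divides $J_i$, and whose derivative jumps by $1$ at $x_i$.
For small $t>0$ set
\[
W_t=W+t(h_1-h_2).
\]
By the intermediate value theorem we can choose $x_i=x_i(t)\to z_i(s)$ so
that the numbers $u_i=W_t(x_i)$ are
\[
u_1=s-t\Gamma_{11},\qquad u_2=s+t\Gamma_{22}.
\]
We have $W_t=W$ on $E$ and $W_t''=\sigma_t+t\delta_{x_1}-t\delta_{x_2}$,
where $\sigma_t$ is carried by $E$ and tends to $W''$ in total variation.
Let $\Gamma^t$ be the Green function obtained when $W''$ is replaced by
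$\sigma_t$ in $H(c)$. It tends to $\Gamma$ uniformly in $y$, $y'$ and in
$c$ near $s$.

Let $c$ be nonreal and near $s$. The function
\[
\varphi=-t\Gamma^t(\cdot,x_1;c)\xi_1+t\Gamma^t(\cdot,x_2;c)\xi_2
\]
is a nonzero solution of the Rayleigh problem for $W_t$ whenever
$(\xi_1,\xi_2)\ne0$ and $\varphi(x_i)=(u_i-c)\xi_i$ for $i=1,2$. Put
$c=s+t\zeta$ and divide by $t$. The last two equations become a linear
system with matrix
\[
\begin{bmatrix}
-\zeta-\Gamma_{11}+\Gamma^t(x_1,x_1;c)&-\Gamma^t(x_1,x_2;c)\\
\Gamma^t(x_2,x_1;c)&-\zeta+\Gamma_{22}-\Gamma^t(x_2,x_2;c)
\end{bmatrix}.
\]
Its determinant is holomorphic in $\zeta$ and tends to
$\zeta^2+\Gamma_{12}^2$ locally uniformly as $t\to0$. By Hurwitz's theorem,
$W_t$ has an eigenvalue
\[
c=s+it|\Gamma_{12}|+o(t).
\]
Fix $t$ so small that $0<\Im c<\varepsilon$ and that the atoms of $W_t''$
at the endpoints of the $J_i$ keep their signs. In a neighborhood of each
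$J_i$ the function $W_t$ is then convex if $U''(y_i)>0$ and concave if
$U''(y_i)<0$. Consequently $|W_t'-U'|$ is at most the oscillation of $U'$
on $J_i$.

4) {\it Smoothing.} Let $\omega_\delta\ge0$ be a standard mollifier, let
$0<\theta<1$, and set $h=(1-\theta)(W_t-U)*\omega_\delta$. Near the $J_i$,
\[
(U+h)''=\theta U''+(1-\theta)(U''-U''*\omega_\delta)
+(1-\theta)W_t''*\omega_\delta .
\]
For fixed $\theta$ and small $\delta$ this has the sign of $U''$. If the
$J_i$ are short enough, then $\|h\|_{C^1}<\varepsilon$ and $(U+h)'$ has
the sign of $U'$. Finally, $U+h\to W_t$ uniformly as $\theta,\delta\to0$,
and (ii) follows by persistence.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}\,(II) and Corollary
\ref{cor:one}}\label{ss:AII}
Suppose that a profile is not coherent and has at least $n$ unstable
eigenvalues, $n\ge0$. Choose $\eta>0$ smaller than the imaginary parts of
$n$ of them, and apply Lemma~\ref{lem:create} with a sufficiently small
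$\varepsilon<\eta$. By persistence, the new profile has at least $n$
eigenvalues with $\Im c>\eta$. It has a further one with $0<\Im c<\eta$.
It satisfies (A1), and it is not coherent, since the images of a convex
and a concave part still overlap in an interval. After $N$ steps we obtain
Theorem~\ref{thm:A}\,(II).

For the corollary, take $U=y^2(L-y)$. Its second derivative has a single,
simple zero at $L/3$. Small positive velocities are attained on the convex
part near $0$ and on the concave part near $L$, so $U$ is not coherent.
Take $\widetilde U$ from Theorem~\ref{thm:A}\,(II); it coincides with $U$
near $L/3$. By persistence, every polynomial sufficiently close to
$\widetilde U$ in $C^3[0,L]$ has the required properties. \hfill$\square$

\section{Growth rates}\label{s:gr}

\subsection{A majorant for the dispersion function}
The bound of Lemma~\ref{lem:Delta}\,(i) would lead to twice the correct
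constant in Theorem~\ref{thm:C}. The next lemma recovers the factor $2$,
uniformly in $k$ and $L$.

\begin{lem}\label{lem:maj}
Let $U\in C^1[0,L]$, $V=\Var U>0$ and $\eta>0$. Then there is a function
$J\ge0$ on $\RR$ such that
\[
\log|\Delta(x+i\eta)|\le1+\log3+J(x),\qquad
\int_\RR J\,dx\le V\log\Big(1+\frac V\eta\Big)+12\pi V .
\]
\end{lem}
\begin{proof}
1) Fix $x$, and write $w_s=(U-x)^2+s^2$, $w=w_\eta$ and
$\lambda=\max(k,1/L)$. Let $\psi_+,\chi_+$ solve \eqref{eq:sys} with $w$ in
place of $(U-c)^2$ and $\lambda$ in place of $k$. By \eqref{eq:ser},
$|F(x+i\eta)|\le\psi_+(L)$. Moreover,
$k/\sinh kL\le e\lambda e^{-\lambda L}$.

For a positive function $m\in C^1[0,L]$, the vector
$f=(\lambda m^{1/2}\psi_+,\,m^{-1/2}\chi_+)^{\top}$ satisfies
\[
f'=\begin{bmatrix}\gamma&\lambda m/w\\ \lambda w/m&-\gamma\end{bmatrix}f,
\qquad\gamma=\frac{m'}{2m},\qquad |f(0)|=m(0)^{-1/2}.
\]
The largest eigenvalue of the symmetric part of this matrix is
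$\sqrt{\gamma^2+\lambda^2q^2}$, where $q=\frac12(m/w+w/m)\ge1$. If
$\gamma=\gamma_1+\gamma_2$, it is at most
$|\gamma_1|+\lambda q+\gamma_2^2/(2\lambda)$. Hence
\begin{equation}\label{eq:maj}
\log|\Delta(x+i\eta)|\le1+\frac12\log\frac{w(0)w(L)}{m(0)m(L)}+J(x),
\end{equation}
where
\[
J(x)=\int\Big(|\gamma_1|+\frac{\gamma_2^2}{2\lambda}+\lambda(q-1)\Big)dy .
\]

2) To choose $m$, set
\[
v(y)=\int_0^Le^{-\lambda|y-t|}|U'(t)|\,dt,\qquad
U_0(y)=U(y)-\int_0^ye^{-\lambda(y-t)}U'(t)\,dt .
\]
Then $U_0'=\lambda(U-U_0)$, and
\[
v\le V,\quad\lambda\int v\le2V,\quad|v'|\le\lambda v,\quad
|U-U_0|\le v,\quad|U_0'|\le\lambda v .
\]
Let $\rho=\eta+v$ and $r=\sqrt{\eta\rho}$, so that $\eta\le r\le\rho$,
$|\rho'|\le\lambda v$ and $|r'|\le\lambda v/2$. None of these functions
depends on $x$. Put
\[
\widehat w=(U_0-x)^2+\rho^2,\quad m=\frac{w_r\widehat w}{w_\rho},\quad
\gamma_1=\frac12\Big(\log\frac{w_r}{w_\rho}\Big)',\quad
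\gamma_2=\frac12(\log\widehat w)' .
\]
Then $m/w=\alpha\beta$, where $\alpha=w_r/w\ge1$ and
$\beta=\widehat w/w_\rho$. Since $|U-U_0|\le\rho$, we have
$\frac13\le\beta\le3$. So the second term on the right of \eqref{eq:maj}
is at most $\log3$.

3) We now fix $y$ and integrate the three terms of $J$ over $x\in\RR$.
First,
\[
\gamma_1=U'(U-x)\Big(\frac1{w_r}-\frac1{w_\rho}\Big)+\frac{rr'}{w_r}
-\frac{\rho\rho'}{w_\rho},
\]
and therefore
\[
\int_\RR|\gamma_1|\,dx\le|U'|\log\frac{\rho^2}{r^2}+\pi|r'|+\pi|\rho'|
\le|U'|\log\Big(1+\frac V\eta\Big)+\frac{3\pi}2\lambda v .
\]
Next, $\gamma_2^2\le(U_0'^{\,2}+\rho'^{\,2})/\widehat w$ by the
Cauchy--Schwarz inequality, whence
\[
\int_\RR\frac{\gamma_2^2}{2\lambda}\,dx\le\frac{\pi\lambda v^2}{\rho}
\le\pi\lambda v .
\]
Finally, $(\widehat w-w_\rho)^2\le2v^2(\widehat w+w_\rho)$ and
$\alpha-1=\eta v/w$. Thus
\[
2(q-1)\le(\alpha-1)\beta+\frac{(\beta-1)^2}{\beta}
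\le\frac{3\eta v}{w}+2v^2\Big(\frac1{w_\rho}+\frac1{\widehat w}\Big),
\]
and so $\int_\RR\lambda(q-1)\,dx\le\frac{7\pi}2\lambda v$. The sum of the
three bounds is $|U'|\log(1+V/\eta)+6\pi\lambda v$. Integration over $y$
completes the proof.
\end{proof}

\subsection{Staircase profiles}

\begin{example}\label{ex:stair}
Let $\ell=\min(L,1/k)$. Divide $[0,\ell]$ into $N+1$ equal intervals. Let
$U$ take the values $0,1,\dots,N$ on these intervals, in this order, and
the value $N$ on $[\ell,L]$. Then $\Var U=N$.

The transfer matrix of \eqref{eq:sys} across the layer $U=j$ is rational
in $c$, with a double pole at $j$ as its only finite pole. Thus $F$ is
rational, its poles are at $0,1,\dots,N$ and have order at most two, and
$c^2F(c)$ has a nonzero limit at infinity. For real $c=x$ the
coefficients of \eqref{eq:sys} are positive, and so
\begin{equation}\label{eq:low}
F(x)\ge\psi(\ell,x)\cosh k(L-\ell)
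\ge\frac{\ell\cosh k(L-\ell)}{N+1}\sum_{j=0}^N\frac1{(x-j)^2}.
\end{equation}
Hence all $N+1$ poles are double, and $F$ has $2N$ zeros, none of them
real. Therefore $Z_k(U)=N$.

Since $\sinh kL\le e\,k\ell\cosh k(L-\ell)$, inequality \eqref{eq:low}
gives
\[
|\Delta(x)|\ge\frac{2x(N-x)}{eN}\quad(0<x<N),\qquad
\int_0^N\log|\Delta|\,dx\ge N(\log N+\log2-3).
\]
We apply Lemma~\ref{lem:Delta} to $U-N/2$. At a real point at distance
$t$ from $[0,N]$, part (i) gives $\log\Delta\ge-\log(1+N/t)$. The two
intervals with $0<t<3N/2$ therefore contribute at least $-3.4N$ to
\eqref{eq:tr}. By part (ii), the rest of the line contributes at least
$-8N$. Thus
\begin{equation}\label{eq:stair}
2\pi\sum_{j=1}^N\Im c_j\ge N(\log N-14).
\end{equation}

Now approximate $U$ a.e.\ by $C^\infty$ profiles that increase from $0$ to
$N$ and whose derivative is positive, with exactly $2N-1$ critical points:
one maximum at each step and one minimum between consecutive steps. These profiles are
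coherent and have $\nu=N$. By persistence and the bound proved in
subsection~\ref{ss:AI}, they eventually have exactly $N$ unstable
eigenvalues. This gives the case of equality in Theorem~\ref{thm:A}\,(I)
for $\nu\ge1$; for $\nu=0$ one can take $U=y^2$.
\end{example}

\subsection{Proof of Theorem \ref{thm:C}}\label{ss:C}
(I) We may assume that $V=\Var U>0$ and $|U|\le V/2$. In \eqref{eq:tr}, use
Lemma~\ref{lem:maj} for $|x|\le2V$ and Lemma~\ref{lem:Delta}\,(ii) for
$|x|>2V$. Since $4(1+\log3)+12\pi+8<55$, we obtain
\[
2\pi\sum_j(\Im c_j-\eta)_+\le V\log\Big(1+\frac V\eta\Big)+55V .
\]
The choice $\eta=V/N$ gives
\[
\sum_{j=1}^N\Im c_j\le V+\frac V{2\pi}\big(\log(2N)+55\big)
\le\Big(\frac{\log N}{2\pi}+10\Big)V .
\]

(II) This follows from \eqref{eq:stair} and persistence, applied to the
smooth profiles of Example~\ref{ex:stair}, because $14<6\pi$.

(III) The upper bound follows from (I). For the lower bound, take the
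staircase of Example~\ref{ex:stair} with $n$ steps and let $k\to0$. Then
$\ell=L$, and by \eqref{eq:ser} the function $(n+1)F/L$ tends locally
uniformly in $\CC_+$ to
\[
S_n(c)=\sum_{l=0}^n\frac1{(c-l)^2}
=\frac{\pi^2}{\sin^2\pi c}-\sum_{l<0}\frac1{(c-l)^2}
-\sum_{l>n}\frac1{(c-l)^2}.
\]
Fix $0<\theta<\frac12$. If $n\to\infty$ and the integers $j=j(n)$ satisfy
$j/n\to t\in[\theta,1-\theta]$, then
\[
n\,S_n\Big(j+\zeta+\frac{i\log n}{2\pi}\Big)\longrightarrow
-4\pi^2e^{2\pi i\zeta}-\frac1{t(1-t)}
\]
locally uniformly in $\zeta$. The limit has a zero with
$\Re\zeta=\frac12$, and its imaginary part is bounded in terms of $\theta$.
By Hurwitz's theorem and compactness there is a constant $C_\theta$ with
the following property. For all large $n$ and every integer
$j\in[\theta n,(1-\theta)n]$, the function $S_n$ has a zero with
\[
j<\Re c<j+1,\qquad\Im c>\frac{\log n}{2\pi}-C_\theta .
\]
These zeros are distinct, and they survive the passage to a small
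positive $k$ and then to a smooth profile of variation $n$. Given $N$,
take the least $n$ with $(1-2\theta)n-1\ge N$. The supremum in (III) is
then at least
\[
\frac1n\Big(\frac{\log n}{2\pi}-C_\theta\Big)
=(1-2\theta+o(1))\frac{\log N}{2\pi N}.
\]
Since $\theta$ is arbitrary, the proof is complete. \hfill$\square$

\end{document}
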